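# Toroidal Dehn fillings at distance two from a reducible filling have bounded Heegaard genus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a compact, connected, orientable hyperbolic 3-manifold with a torus boundary component $\partial_0M$. Let $\alpha,\beta$ be slopes on $\partial_0M$ such that $M(\alpha)$ is reducible and $N=M(\beta)$ is toroidal, and put $\Delta=\Delta(\alpha,\beta)$. Let $K\subset N$ be the core of the filling solid torus. Among all essential tori in $N$, choose $\widehat T$ to minimize $t=|\widehat T\cap K|$.

**Known results.**

- Oh [O] and Wu [W1] proved that $\Delta\le3$.
- Lee, Oh and Teragaito [LOT, Theorem 1.3] proved that $\Delta=3$ forces $t=2$.
- Kang [K], using work of S. Lee, classified the manifolds with $\Delta=3$. In that case $N$ is a union of two Seifert fibered spaces over the disk, each with two exceptional fibers.
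- Wu [W2] proved that $\Delta\le1$ if $H_2(M,\partial M-\partial_0M)\neq0$.

Distance two does occur [EW]. When $M$ is a rational homology solid torus, the results above say nothing about $N$ at distance two. We prove a structure theorem for all $\Delta\ge2$, with no homological hypothesis.

Suppose $\widehat T$ separates $N$, and let $X$ be one of its sides. The *tunnel number* $\tau(X)$ is the least number of disjoint arcs in $X$, with ends on $\widehat T$, whose exterior is a compression body with the tubed torus as its positive boundary. Handlebodies count as compression bodies. Since $\widehat T$ is essential, $\tau(X)\ge1$.

**Theorem.** *If $\Delta\ge2$, then $\widehat T$ separates $N$, and its sides $X_1,X_2$ can be numbered so that:*

1. *$\tau(X_1)=1$ and $\tau(X_2)\le3$;*
2. *$\tau(X_2)\le2$ if $X_1$ contains no essential annulus, and $\tau(X_2)=1$ if $t\le4$;*
3. *$X_1\cap M$ and $X_2\cap M$ are compression bodies.*

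*In particular, $N$ has Heegaard genus at most $5$.*

Thus the bound $\Delta\le3$ improves to $\Delta\le1$ whenever the toroidal filling has Heegaard genus at least $6$.

**Corollary.**

(a) *If $\dim H_1(M;\mathbb F)\ge7$ for some field $\mathbb F$, then a reducible slope and a toroidal slope on $\partial_0M$ have distance at most $1$.*

(b) *Let $Y$ be a closed orientable non-hyperbolic 3-manifold of Heegaard genus at least $6$. Then every non-trivial reducible surgery on a hyperbolic knot in $Y$ is integral.*

(c) *The hypothesis $\Delta\ge2$ is sharp: at distance $1$ the Heegaard genus of $N$ is unbounded.*

I do not claim that the constants $3$ and $5$ are optimal, and I do not obtain a bound on $t$ at distance two.

The proof uses the two-cornered cycles and clusters of Hoffman [H] and [LOT]. In [LOT], clusters are used for spheres and annuli, where Scharlemann cycles have only one label pair. The main new step, in Section 6, treats clusters for a torus, where two label pairs can interact.

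## 2. Setup and quoted results

Assume $\Delta\ge2$. Then $N$ is irreducible [GL] and boundary-irreducible [S].

Choose a reducing sphere $\widehat P\subset M(\alpha)$ meeting the filling solid torus in the least possible number $p$ of meridian disks. Then $p\ge3$. The surfaces $P=\widehat P\cap M$ and $T=\widehat T\cap M$ are incompressible and boundary-incompressible in $M$. Make them intersect minimally.

As usual [CGLS], the arcs of $P\cap T$ are the edges of graphs $G_P\subset\widehat P$ and $G_T\subset\widehat T$, whose vertices are the meridian disks. Neither graph has a trivial loop, and no circle of $P\cap T$ bounds a disk in $P$ or in $T$.

Number the vertices of $G_T$ modulo $t$ in order along $K$. These numbers label the edge endpoints of $G_P$. They occur in order, $\Delta$ times, around each vertex of $G_P$. Let $k_i$ be the arc of $K$ from vertex $i$ to vertex $i+1$. Each corner of a face of $G_P$ runs along one of these arcs, and we say that it is *on* that arc.

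An edge is *positive* if it joins vertices of the same sign, and *negative* otherwise. By the parity rule, an edge is positive in one graph exactly when it is negative in the other. In particular, a positive edge of $G_P$ has two different labels. An *$x$-edge* is an edge with label $x$ at one end.

A *Scharlemann face* of $G_P$ is a disk face whose edges are all positive and whose corners are all on one arc $k_i$. We then call $k_i$ a *Scharlemann arc*. Scharlemann faces of $G_T$ are defined in the same way.

We use three published results.

**(F1)** [LOT, Lemma 2.3] If $G_P$ has a Scharlemann face, then $\widehat T$ separates $N$, and the edges of that face do not lie in a disk in $\widehat T$.

**(F2)** [LOT, Lemma 2.4(2), Proposition 5.1] All Scharlemann faces of $G_T$ have the same label pair. If there are any, call the two corresponding vertices of $G_P$ *special*; they are joined by a negative edge. Every non-special vertex of $G_P$ has at least $(\Delta-1)t\ge t$ positive edge endpoints.

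**(F3)** [W2, Theorem 4.1] Let $M_0$ be a compact orientable 3-manifold that is irreducible, boundary-irreducible and atoroidal. Let $T_0\subset\partial M_0$ be a torus with $H_2(M_0,\partial M_0-T_0)\ne0$. This condition holds whenever $\partial M_0$ is not one or two tori. If one filling of $T_0$ is reducible or boundary-reducible and another is toroidal, then their distance is at most $1$.

By (F3), $\partial N$ is empty or a torus. Also $t\ge2$. Indeed $t>0$ since $M$ is hyperbolic, and if $t=1$ then every edge of $G_P$ is negative, contrary to (F2).

## 3. From faces to tunnels

In this section suppose that $\widehat T$ separates $N$, and let $X$ be a side. It is irreducible. For a set $\kappa$ of $r$ arcs of $K\cap X$, let $F_\kappa$ be the closed surface of genus $r+1$ obtained by tubing $\widehat T$ along these arcs. A disk face of $G_P$ with all its corners on $\kappa$ has its boundary on $F_\kappa$.

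**Lemma 1.** *Suppose that $r\ge1$, and that compressing $F_\kappa$ along some disk faces of $G_P$ gives a union of tori. Then $\tau(X)\le r$.*

*Proof.* Let $Z$ be a regular neighborhood in $X$ of the union of $\widehat T$, the arcs of $\kappa$, and these faces. The tori of $\partial Z-\widehat T$ meet $K$ in $t-2r$ points altogether. By minimality of $t$, each such torus $T'$ is boundary-parallel or compressible in $N$.

If $T'$ is boundary-parallel, its collar does not contain the essential torus $\widehat T$. So the collar is a component of $\overline{X-Z}$.

If $T'$ is compressible, it has a compressing disk $D$ in $X$, because $\widehat T$ is incompressible. Since $X$ is irreducible, $T'$ separates $X$. Let $V$ be the side not containing $\widehat T$; it is a component of $\overline{X-Z}$. If $D\subset V$, then $V$ is a solid torus. Otherwise the union of $V$ and a neighborhood of $D$ is a ball, and $V$ is a knot exterior with meridian $\partial D$.

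In this last case we use the standard re-embedding trick. Replace $V$ by a solid torus whose meridian is the preferred longitude of the knot. The ball remains a ball, so $X$ is unchanged up to a homeomorphism fixing its boundary. There is a map from $V$ to the new solid torus that is the identity on the boundary. Hence the other compressible tori remain compressible, and we may repeat the process.

We may therefore assume that $\overline{X-Z}$ consists of solid tori and collars. The exterior of $\kappa$ is connected and is obtained from these pieces by attaching the 1-handles dual to the faces. It is thus a compression body. ∎

**Lemma 2.** *Suppose $X$ contains exactly $s\ge1$ Scharlemann arcs. Then $\tau(X)=1$ and $s\le2$. If $s=2$, then $X$ contains an essential annulus.*

*Proof.* The boundary of a Scharlemann face on $k$ always crosses the tube of $F_{\{k\}}$ in the same direction. It is therefore non-separating, and Lemma 1 gives $\tau(X)=1$.

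Suppose $s\ge2$. Choose Scharlemann faces $f_1,\dots,f_s$, one on each Scharlemann arc. Their edges form disjoint connected graphs in $\widehat T$, none of which lies in a disk, by (F1). So these graphs lie in disjoint essential annuli $A_1,\dots,A_s$ with a common slope $h$. Let $U_j$ be a neighborhood in $X$ of the union of $A_j$, $f_j$ and the 1-handle around the corresponding arc.

Fill $X$ along $h$. Adding to $U_j$ a thickened meridian disk of this filling gives a punctured lens space. Its fundamental group has order equal to the number of edges of $f_j$, which is at least $2$. These $s$ punctured lens spaces are disjoint, so $\pi_1(X(h))$ has rank at least $s$ by Grushko's theorem. Since $\tau(X)=1$, the manifold $X(h)$ is obtained from a genus two handlebody by attaching 2- and 3-handles. Hence $s=2$.

The frontier of $U_1$ is an incompressible annulus. In $X(h)$ it caps off to a sphere with a punctured lens space on each side, so it is not boundary-parallel. ∎

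## 4. Polygons and rising edges

The next lemma is a version of the extremal block construction of [LOT, Section 5]. In this lemma and the next, regard the vertices of $G_P$ as points.

**Lemma 3.** *There are a disk $D\subset\widehat P$ bounded by a cycle of $G_P$, and a vertex $y_0\in\partial D$, such that all edges in $D$ are positive and every vertex of $D$ other than $y_0$ carries every label on edges in $D$.*

*Proof.* Choose a point $\infty$ in the interior of a negative edge joining the special vertices. If there are no special vertices, choose it anywhere off $G_P$. Work in the plane $\widehat P-\infty$.

Let $G_P^+$ consist of all vertices and all positive edges. Among its components that have an edge, choose an innermost one, $\Lambda$. By (F2), an isolated vertex of $G_P^+$ is special, so it is joined to $\infty$ in the complement of $\Lambda$. Hence the bounded complementary regions of $\Lambda$ contain no vertices. They contain no edges either, since an edge joining vertices of $\Lambda$ is positive.

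The union of $\Lambda$ and these regions is a tree-like union of blocks, each of which is a closed disk or a single edge. It contains at most one special vertex, which must lie on its frontier. Choose a suitable end block, or the only block. This gives a block $D$ and a vertex $y_0$ on its frontier such that no other vertex of $D$ is special or lies in another block.

Each of these other vertices has at least $t\ge2$ edge endpoints in $D$. So $D$ is a disk. The endpoints lying in $D$ are consecutive around each vertex, so at these vertices they include every label. ∎

The disk $D$ has a vertex other than $y_0$, since there are no trivial loops. Call a label $x$ *admissible* if either $x$ occurs at $y_0$ on an edge in $D$, or no edge of $D$ incident to $y_0$ is an $x$-edge. Admissible labels exist.

**Lemma 4.** *If $x$ is admissible, some cycle of $x$-edges bounds a disk $Q\subset D$ whose interior contains no vertices and no $x$-edges.*

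*Proof.* In the first case of the definition, consider all vertices of $D$. In the second, consider all except $y_0$. These vertices span at least as many $x$-edges in $D$ as there are vertices. So there is a cycle of $x$-edges. Choose one bounding a minimal disk $Q\subset D$.

Let $m$ be the number of vertices interior to $Q$. By minimality, the interior $x$-edges form a forest after $\partial Q$ is collapsed to a point. So there are at most $m$ of them. There are also at least $\Delta m\ge2m$ of them, since no positive edge has label $x$ at both ends. Hence $m=0$ and there are no interior $x$-edges. ∎

Thus $Q$ is a polygon divided by diagonals into faces of $G_P$. The dual graph of this subdivision is a tree.

Number the labels so that $x=0$, and order the arcs linearly:
$$k_0<k_1<\dots<k_{t-1}.$$
All vertices of $Q$ have the same sign. So we can orient $Q$ so that the boundary of each face traverses each of its corners in the direction of $K$. Say that an edge *rises in a face* if the oriented boundary of that face passes along it from a lower corner to a strictly higher one.

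- An edge of $\partial Q$ leads from $k_{t-1}$ or to $k_0$, so it does not rise.
- A diagonal has labels $0<i<j<t$. It leads from $k_{i-1}$ to $k_j$ in one adjacent face, and from $k_{j-1}$ to $k_i$ in the other. So it rises in exactly one of them.
- A face has no rising edge exactly when all its corners are on one arc, that is, when it is a Scharlemann face.

Direct each edge of the dual tree away from the face in which the corresponding diagonal rises. The sinks are exactly the Scharlemann faces in $Q$. A finite directed tree has a sink. Hence **$G_P$ has a Scharlemann face, and $\widehat T$ separates $N$** by (F1). In particular, $t$ is even.

## 5. A bound in terms of $t$

Let $X$ be either side of $\widehat T$, and put $E=X\cap M$. Let $F$ be the component of $\partial E$ containing $T$.

**Proposition 5.** *$E$ is a compression body with positive boundary $F$.*

*Proof.* Since $T$ is incompressible, $E$ is irreducible and $\pi_1$-injective in $M$. Compress $F$ maximally in $E$ and fill spheres with balls. This gives a compression body $W$ whose negative boundary is incompressible in $E$, hence in $M$.

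Suppose a component $\Sigma$ of $\partial_-W$ has genus at least two. Cut $M$ along $\Sigma$, and let $M_0$ be the component containing $\partial_0M\cup T$. It is irreducible and boundary-irreducible. It is also atoroidal: an incompressible torus in $M_0$ is boundary-parallel in $M$, and its collar cannot contain $\Sigma$.

The torus $\widehat T$ is essential in $M_0(\beta)$. Moreover, $M_0(\alpha)$ is reducible or boundary-reducible. Otherwise $M(\alpha)$ would be obtained by gluing irreducible pieces along an incompressible surface, and so would be irreducible. This contradicts (F3).

So every component of $\partial_-W$ is a torus, and is therefore boundary-parallel in $M$. None is parallel to $\partial_0M$, since the collar would contain $T$, whose non-abelian fundamental group injects into $\pi_1M$. Hence $E$ is $W$, possibly with a collar added. ∎

**Proposition 6.** $\tau(X)\le\max\{1,\ t/2-1\}$.

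*Proof.* We first choose an arc $k$ of $K\cap X$. If no loop of $G_T$ is inessential in $\widehat T$, choose any arc. Otherwise, an innermost inessential loop encloses a vertex at which there are no loops. Let $k$ be the arc in $X$ ending at that vertex.

For a component $f$ of $P$ cut along $T$, let $n(f)$ be its number of corners. Then
$$\sum_f\bigl(n(f)-2\chi(f)\bigr)=-2\chi(P)=2p-4.$$
Every term is non-negative, because a disk component has at least two corners. Let $n'(f)$ count the corners of $f$ that are not on $k$. There are $\Delta p$ corners on $k$, all in $X$, so
$$\sum_{f\subset X}\bigl(n'(f)-2\chi(f)\bigr)\le2p-4-\Delta p<0.$$
Hence some disk face $f\subset X$ has $n'(f)\le1$.

Suppose $n'(f)=1$. Then $\partial f$ crosses the meridian of another arc $k'$ exactly once. Restoring the neighborhood of $k'$ to $E$ gives a manifold homeomorphic to $E$ cut along $f$. This is a compression body by Proposition 5. So $\tau(X)\le t/2-1$.

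Suppose $n'(f)=0$. Counting endpoints shows that the edges of $f$ include equally many loops of $G_T$ at the two ends of $k$. By the choice of $k$, they therefore include no loop that is inessential in $\widehat T$.

If $\partial f$ bounded a disk in $F_{\{k\}}$, we could cut that disk along the two end circles of the tube. An outermost piece would lie in $\widehat T$ and exhibit an inessential loop. So $\partial f$ is essential on this genus two surface. Compressing along $f$ gives one or two tori, and Lemma 1 gives $\tau(X)=1$. ∎

## 6. A bound independent of $t$

**Proposition 7.** *Suppose that $X_1$ contains exactly $s\in\{1,2\}$ Scharlemann arcs, that $X_2$ contains none, and that $t>4s$. Then $\tau(X_2)\le s+1$.*

*Proof.* Call the disk faces lying in $X_2$ *white*. We use the same letter for a face and its boundary curve. We will use the following observation twice.

(∗) *Compressing a closed orientable surface of genus three along two disjoint, non-parallel, non-separating curves gives a union of tori.*

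Indeed, suppose the second curve bounded a disk after compression along the first. According as this disk contained zero, one or two scars, the second curve would have been trivial, parallel to the first, or separating. So it is essential on the resulting genus two surface, and (∗) follows.

### Step 1. Choosing the label

Exactly $2s$ labels are ends of Scharlemann arcs. We claim that some admissible label $x$ is not among them.

This is clear if any other label occurs at $y_0$ in $D$. If not, then $y_0$ has at most $2s$ edge endpoints in $D$, because their labels are consecutive. The other ends of these edges carry at most $2s$ further labels. Since $t>4s$, some label remains, and it is admissible.

Let $Q$ be the polygon of Lemma 4 for this $x$. Every edge of a Scharlemann face in $Q$ is a diagonal. If the face is on $k_i$, call the edge an *S-edge on $k_i$*. It rises, from $k_{i-1}$ to $k_{i+1}$, in the adjacent white face.

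### Step 2. A cluster

In the directed dual tree of $Q$, contract all edges dual to S-edges. The result is a directed tree, so it has a sink. Let $\mathcal C$ be the subtree contracted to this sink. Every face that is not a Scharlemann face has a rising edge, so $\mathcal C$ contains a Scharlemann face. It has the following properties.

- $\mathcal C$ consists of Scharlemann faces and all the white faces adjacent to them.
- Every rising edge of a white face in $\mathcal C$ is an S-edge of a Scharlemann face in $\mathcal C$.
- Every leaf of $\mathcal C$ is a white face with exactly one rising edge.

From now on, "S-edge" refers to S-edges of faces in $\mathcal C$.

Suppose a white face in $\mathcal C$ has lowest corner $k_i$ and highest corner $k_j$. Each rise increases the index by exactly two. So the face has corners on precisely $k_i,k_{i+2},\dots,k_j$, and S-edges on precisely $k_{i+1},k_{i+3},\dots,k_{j-1}$.

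If $\mathcal C$ involves two Scharlemann arcs, then by connectedness some white face has S-edges on both. Their indices therefore differ by two. After shifting indices, we may assume that the Scharlemann arcs involved in $\mathcal C$ are either $k_1$ alone, or $k_1$ and $k_3$.

Say that two S-edges on the same arc are in the same *class* if they are homotopic in $\widehat T$ relative to their endpoints, with the vertices shrunk to points. By (F1), every Scharlemann face has edges in at least two classes.

**Claim A.** *Forbid one class on each Scharlemann arc of $\mathcal C$. Then some white face in $\mathcal C$ has no S-edge in a forbidden class.*

Start at any white face of $\mathcal C$. If it has a forbidden edge, cross that edge into a Scharlemann face, and leave by an edge that is not forbidden. Repeat. This walk in the finite tree $\mathcal C$ never backtracks. So it stops, at a face of the required kind.

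**Claim B.** *Let $c,c'$ be white faces in $\mathcal C$ whose S-edges are all on the same arc $k_i$. Suppose $c$ has an S-edge $e$ whose class does not occur on $c'$. Then $\tau(X_2)\le2$.*

Both curves lie on the genus three surface $F_{\{k_{i-1},k_{i+1}\}}$. They cross both tubes, always in the direction of $K$, so they are non-separating.

Suppose they cobound an annulus. The four end circles of the tubes meet this annulus in arcs. No such arc has both ends on the same curve, since those two crossings would have opposite signs. So the arcs cut the annulus into rectangles.

The rectangle adjacent to $e$ lies in $\widehat T$. Its opposite side is an edge of $c'$ that joins vertices $i$ and $i+1$ and is homotopic to $e$. This edge rises in $c'$, so it is an S-edge in the class of $e$, a contradiction. Claim B now follows from (∗) and Lemma 1.

### Step 3. One Scharlemann arc in the cluster

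Let $c$ be a leaf of $\mathcal C$. Forbid the class of its only S-edge, and take $c'$ from Claim A. Claim B gives $\tau(X_2)\le2$. In particular, this settles the case $s=1$.

### Step 4. Two Scharlemann arcs in the cluster

Now $s=2$, and we must show that $\tau(X_2)\le3$.

The S-edges on $k_1$ and those on $k_3$ form disjoint graphs in $\widehat T$, each containing an essential loop. Each graph therefore lies in an annulus. Two S-edges on the same arc form a simple closed curve there, which represents $0$ or $\pm1$ times the core. So there are exactly two classes $a,b$ on $k_1$, and exactly two classes $a',b'$ on $k_3$.

Let $c_1$ be a leaf of $\mathcal C$. Reversing the orientations of $K$ and $Q$ if necessary, we may assume that its only S-edge $e$ is on $k_1$. Say $e$ has class $a$. By Claim A, choose white faces $c_2,c_3$ in $\mathcal C$ such that

- $c_2$ has no S-edge of class $a$ or $b'$;
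- $c_3$ has no S-edge of class $a$ or $a'$.

If one of $c_2,c_3$ has no S-edge on $k_3$, apply Claim B to $c_1$ and that face. So assume that $c_2$ has an S-edge $e'$ of class $a'$, and that $c_3$ has one of class $b'$. If neither has an S-edge on $k_1$, apply Claim B to $c_2,c_3$. So assume also that one of them has an S-edge of class $b$.

The three curves lie on the genus four surface $F=F_{\{k_0,k_2,k_4\}}$. Compress $F$ along the non-separating curve $c_1$, obtaining a genus three surface $F'$. The meridian of $k_4$ misses $c_1$ and has non-zero algebraic intersection with each of $c_2,c_3$. So $c_2$ and $c_3$ are non-separating on $F'$. By (∗) and Lemma 1, it suffices to show that they are not parallel on $F'$.

Suppose they cobound an annulus in $F'$ containing $j\in\{0,1,2\}$ scars. Removing the scars gives a component $\Omega$ of $F$ cut along $c_1\cup c_2\cup c_3$. Its boundary consists of one copy each of $c_2$ and $c_3$, and $j$ copies of $c_1$. Also $\chi(\Omega)=-j$.

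Let $H\subset\widehat T$ be the graph formed by the vertices $0,\dots,5$ and the edges of $c_1,c_2,c_3$. It has no isolated vertex, and each edge joins an odd vertex to an even one.

The surface $\Omega$ is a union of complementary regions $R$ of $H$ and rectangles in the tubes. Each rectangle is attached along two corners of these regions. If $n(R)$ denotes the number of sides of $R$, it follows that
$$\sum_{R\subset\Omega}\left(\frac{n(R)}2-\chi(R)\right)=j.\tag{1}$$
Each boundary component of $R$ has a positive even number of sides. So each summand is a non-negative integer. It equals $0$ only for a bigon disk, and $1$ only for a quadrilateral disk.

*The two sides of $e$ lie in different regions of $H$.* Otherwise some closed curve in $\widehat T$ would meet $H$ in a single transverse point of $e$. It would cross once a loop of $H$ formed by $e$ and an edge of class $b$. It would also miss a loop of $H$ formed by edges of classes $a'$ and $b'$. This is impossible, because these two loops are disjoint and essential, hence parallel.

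No region adjacent to $e$ is a bigon, since $e$ is the only edge of $H$ in class $a$. Thus $\Omega$ contains $j$ distinct regions adjacent to $e$, each contributing at least $1$ to (1). These regions are therefore quadrilaterals, and all other regions in $\Omega$ are bigons.

Now consider the region $R\subset\Omega$ adjacent to $e'\subset c_2$. Its corner at the end of $e'$ on vertex $4$ is an arc across $\Omega$ starting on $c_2$. This arc cannot end on $c_1$, which misses vertex $4$. It cannot end on $c_2$, whose crossings with the boundary of vertex $4$ all have the same sign. So it ends on $c_3$. Since $c_3$ has no edge of class $a'$, the region $R$ is not a bigon.

Hence $R$ is a quadrilateral having both $e$ and $e'$ as sides. The edge $e$ joins vertices $1$ and $2$, and $e'$ joins vertices $3$ and $4$. Since every edge joins an odd vertex to an even one, another side of $R$ joins vertex $1$ to vertex $4$.

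In its white face, this edge leads from $k_0$ to $k_4$. So it is a rising edge that is not an S-edge. This contradicts the choice of $\mathcal C$ and completes the proof. ∎

## 7. Proofs of the main results

**Proof of the Theorem.** By Section 4, $\widehat T$ separates $N$ and one side, say $X_1$, contains a Scharlemann arc. By Lemma 2, $\tau(X_1)=1$ and the number $s$ of Scharlemann arcs in $X_1$ is $1$ or $2$. Moreover, $s=1$ if $X_1$ contains no essential annulus.

We claim that $\tau(X_2)\le s+1$.

- If $X_2$ contains a Scharlemann arc, then $\tau(X_2)=1$ by Lemma 2.
- If $t\le4s$, then $\tau(X_2)\le2s-1\le s+1$ by Proposition 6.
- In the remaining case, Proposition 7 applies.

This proves (1) and the first part of (2). The second part of (2) follows from Proposition 6, and (3) is Proposition 5.

The tunnel systems give Heegaard splittings of $X_i$ of genus $\tau(X_i)+1$. Amalgamating them along the torus $\widehat T$ [Sc] gives a Heegaard splitting of $N$ of genus
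$$(\tau(X_1)+1)+(\tau(X_2)+1)-1\le5.\qquad∎$$

**Proof of the Corollary.**

(a) Suppose $\Delta\ge2$. Since $N$ has at most one boundary component, one side of its Heegaard splitting is a handlebody. So $\dim H_1(N;\mathbb F)\le5$. As $H_1(N;\mathbb F)$ is the quotient of $H_1(M;\mathbb F)$ by the class of $\beta$, we get $\dim H_1(M;\mathbb F)\le6$.

(b) By geometrization, $Y$ is reducible, toroidal, or an irreducible atoroidal Seifert fibered space. Manifolds of the last kind have Heegaard genus at most two. If $Y$ is reducible, two reducible slopes have distance at most one by [GL]. If $Y$ is toroidal, apply the Theorem.

(c) Baker and Hoffman [BH] show that every closed orientable 3-manifold contains a hyperbolic knot with a non-trivial toroidal surgery. Apply this to the connected sum of $n\ge7$ copies of $\mathbb{RP}^3$. The resulting toroidal manifold $N$ has $\dim H_1(N;\mathbb Z/2)\ge n-1$, so its Heegaard genus is at least $n-1\ge6$. By the Theorem, the reducible and toroidal slopes have distance exactly one. ∎
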